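\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\MLF}{\mathrm{MLF}}
\newcommand{\Feta}{\mathrm{F}_\eta}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\up}{{\uparrow}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\seq}{\mathbin{;}}

\title{MLF types strictly more terms than System F}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the pure $\lambda$-terms typable in $\MLF$, the extension of System~F in which a quantified type variable may carry a lower bound. We exhibit a closed term that is typable in $\MLF$ but not in System~F, confirming a conjecture of Le~Botlan and R\'emy. We strengthen this in two ways. First, the number of non-trivial bounds allowed in the type of a variable induces a strict infinite hierarchy of typable terms. Second, one such bound suffices to type a term none of whose $\eta$-expansions is typable in System~F. The proofs use two small models which record how the leftmost variable of a type is bound.
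\end{abstract}

\section{Introduction}

This paper concerns the type system $\MLF$ of Le~Botlan and R\'emy \cite{LBR03}, regarded as a system for assigning types to pure $\lambda$-terms. Its types are given by
\[ \sigma,\tau ~::=~ \alpha ~\mid~ \bot ~\mid~ \sigma\to\tau ~\mid~ \forall(\alpha\geq\sigma)\,\tau \;. \]
The \emph{flexible} quantifier $\forall(\alpha\geq\sigma)$ lets $\alpha$ range over the instances of $\sigma$. Every type is an instance of $\bot$, so the quantifier $\forall\alpha$ of System~F is the special case $\forall(\alpha\geq\bot)$. Every term typable in System~F is therefore typable in $\MLF$.

Define the \emph{degree} $\deg\sigma$ to be the number of quantifiers in $\sigma$ whose bound is not $\bot$. Requiring all term variables to have types of degree at most $n$ gives a subsystem $\MLF_n$, and $\MLF_0$ already contains System~F. Our main result is that $\MLF_{n+1}$ types more closed terms than $\MLF_n$, for every $n$. In particular, $\MLF$ types more terms than System~F. The latter statement was conjectured by Le~Botlan and R\'emy \cite{LBR03,LBR09} and is recorded as open by Manzonetto and Tranquilli \cite{MT10,MT12}; we know of no later solution.

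It is well known that $\MLF$ accepts more programs than System~F when the types of some primitives are fixed in advance. The conjecture concerns terms without primitives, where a System~F typing may give each variable any type at all.

To see what is involved, write $I=\lambda x.x$ and $\Delta=\lambda y.yy$, and let $M\seq N$ abbreviate $(\lambda u.N)M$ with $u$ fresh. The simplest of our examples is
\[ M_1 ~=~ (\lambda c.\; c\,c \seq c\,\Delta)\;(\lambda h.\,h\,I) \;. \]
In System~F, the self-application $c\,c$ forces the leftmost variable in the type of $c$ to be bound at the root of that type. The application $c\,\Delta$ needs an instance whose leftmost variable is bound two arrows further down. Substitution can produce such a binder only if the left branch of the original type has length at most two, and the value $\lambda h.hI$ rules this out. In $\MLF$, however, we may give $c$ the type
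\[ \forall(\alpha\geq\forall\beta.\,\beta\to\beta)\;\forall\gamma.\;(\alpha\to\gamma)\to\gamma \;, \]
which leaves both positions for the binder available.

This suggests recording, for each type, the \emph{set} of positions at which its leftmost variable may be bound. We shall see that each non-trivial bound contributes at most one position, and that a suitable term $M_n$ forces at least $n$ such contributions.

One might object that $M_1$ exploits only the failure of System~F to be closed under $\eta$-reduction, since some $\eta$-expansion of $M_1$ is typable. We answer this with a second term, typable in $\MLF_1$, that is not typable even in Mitchell's $\eta$-closure of System~F.

Section~\ref{sec-background} gives the definitions and states the results precisely. Section~\ref{sec-typing} supplies the $\MLF$ typings. Section~\ref{sec-profiles} constructs the model that records binding positions, and Section~\ref{sec-strict} uses it to separate the levels. Section~\ref{sec-eta} treats $\eta$-expansions, and Section~\ref{sec-related} discusses earlier work and some remaining questions.

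\section{Background}\label{sec-background}

\subsection{The system MLF}

We use the presentation of R\'emy and Yakobowski \cite{RY12}, with all type information erased from terms. Types are taken up to renaming of bound variables; in $\forall(\alpha\geq\sigma)\tau$ the scope of $\alpha$ is $\tau$. A \emph{context} $\Gamma$ is a list of declarations $\alpha\geq\sigma$ and $x:\sigma$, in which nothing is declared twice and each type variable is declared before it is used.

The \emph{instance} relation $\Gamma\vdash\sigma\leq\tau$ is generated by reflexivity, transitivity and the following rules:
\[
\begin{array}{ll}
\text{(Bot)} & \Gamma\vdash\bot\leq\sigma, \\[2pt]
\text{(Hyp)} & \Gamma\vdash\sigma\leq\alpha \quad\text{if } (\alpha\geq\sigma)\in\Gamma, \\[2pt]
\text{(Intro)} & \Gamma\vdash\tau\leq\forall(\alpha\geq\bot)\tau \quad\text{if $\alpha$ is not free in $\tau$}, \\[2pt]
\text{(Elim)} & \Gamma\vdash\forall(\alpha\geq\sigma)\tau\leq\tau[\sigma/\alpha], \\[2pt]
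\text{(Inside)} & \Gamma\vdash\forall(\alpha\geq\sigma)\tau\leq\forall(\alpha\geq\sigma')\tau \quad\text{if } \Gamma\vdash\sigma\leq\sigma', \\[2pt]
\text{(Under)} & \Gamma\vdash\forall(\alpha\geq\sigma)\tau\leq\forall(\alpha\geq\sigma)\tau' \quad\text{if } \Gamma,\alpha\geq\sigma\vdash\tau\leq\tau'.
\end{array}
\]
Combining (Inside) and (Elim), we obtain in any context that
\begin{equation}\label{eq-inst}
\sigma\leq\rho \quad\text{implies}\quad \forall(\alpha\geq\sigma)\tau\;\leq\;\tau[\rho/\alpha] \;.
\end{equation}
Typing judgements are generated by the usual rules for variables, abstractions and applications, together with
\[
\frac{\Gamma,\alpha\geq\sigma\vdash M:\tau}{\Gamma\vdash M:\forall(\alpha\geq\sigma)\tau}\;\text{(Gen)}
\qquad\qquad
\frac{\Gamma\vdash M:\sigma\qquad\Gamma\vdash\sigma\leq\tau}{\Gamma\vdash M:\tau}\;\text{(Inst)} \;.
\]
A derivation belongs to $\MLF_n$ if $\deg\sigma\leq n$ for every declaration $x:\sigma$ appearing in it. The other types in the derivation are unrestricted. A term is \emph{typable} in a system if it has some type in some context.

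The original presentation of $\MLF$ \cite{LBR03} differs from this one, since it was designed for type inference. We explain at the end of Section~\ref{sec-typing} why the separation from System~F applies to it as well.

\subsection{System F and its closure under $\eta$}

The types of System~F are built from variables using $\to$ and $\forall\alpha$, and we use its standard Curry-style rules. If we read $\forall\alpha$ as $\forall(\alpha\geq\bot)$, then (Bot) and (\ref{eq-inst}) turn each System~F derivation into one in $\MLF_0$.

Mitchell's \emph{containment} relation $\preceq$ is the least preorder on System~F types that satisfies the following:
\[
\begin{array}{ll}
\text{(sub)} & \forall\alpha.\sigma\preceq\sigma[\rho/\alpha], \\[2pt]
\text{(triv)} & \sigma\preceq\forall\alpha.\sigma \quad\text{if $\alpha$ is not free in $\sigma$}, \\[2pt]
\text{(distr)} & \forall\alpha.(\sigma\to\tau)\preceq(\forall\alpha.\sigma)\to(\forall\alpha.\tau), \\[2pt]
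\text{(arrow)} & \sigma\to\tau\preceq\sigma'\to\tau' \quad\text{if $\sigma'\preceq\sigma$ and $\tau\preceq\tau'$}, \\[2pt]
\text{(congr)} & \forall\alpha.\sigma\preceq\forall\alpha.\tau \quad\text{if } \sigma\preceq\tau.
\end{array}
\]
The system $\Feta$ extends System~F with subsumption along $\preceq$. Mitchell \cite{Mit88} proved that $\Gamma\vdash M:\sigma$ holds in $\Feta$ if and only if $\Gamma\vdash N:\sigma$ holds in System~F for some $N$ that $\eta$-reduces to $M$.

\subsection{The separating terms}

We let $\seq$ associate to the right and bind more weakly than application. Define \emph{values} $V_n$ and \emph{tests} $T_n(z)$ by
\[
\begin{array}{rclcrcl}
V_0 &=& I \;, &\qquad& V_{n+1} &=& \lambda h.\,h\,V_n \;, \\[2pt]
T_0(z) &=& z\,z \;, && T_{n+1}(z) &=& z\,(\lambda y.\,T_n(y)) \;,
\end{array}
\]
and put
\[ M_n ~=~ (\lambda c.\;T_0(c)\seq T_1(c)\seq\cdots\seq T_n(c))\;V_n \;. \]
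For the result on $\eta$-expansions we use
\[
\begin{array}{rcl}
C &=& \lambda j.\lambda h.\;h\,j\seq h\,I \;, \\[2pt]
G(z) &=& z\,z\,(z\,z)\seq z\,(\lambda k.\,k\,(z\,z)) \;, \\[2pt]
J(z) &=& \lambda k.\;k\,z\seq k \;, \\[2pt]
E &=& \big(\lambda c.\;c\;I\;(\lambda z.\;G(z)\seq c\,J(z))\big)\;C \;.
\end{array}
\]

\begin{thm}\label{main-thm}\hfill
\begin{enumerate}
\item For each $n\geq1$, the closed term $M_n$ is typable in $\MLF_n$ but not in $\MLF_{n-1}$.
\item The closed term $E$ is typable in $\MLF_1$ but not in $\Feta$.
\end{enumerate}
\end{thm}

Together with Mitchell's theorem, this immediately gives:

\begin{cor}\label{main-cor}
The terms typable in System~F form a proper subset of those typable in $\MLF$. Indeed, $\MLF$ types a closed term that has no $\eta$-expansion typable in System~F.
\end{cor}

\section{Typing the separating terms}\label{sec-typing}

We begin with the positive halves of Theorem~\ref{main-thm}. Fix a type variable $o$, declared with bound $\bot$, and write $B=o\to o$. Let
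\[ \sigma_0=\forall\beta.\,\beta\to\beta \;, \qquad\quad
   \sigma_{n+1}=\forall(\alpha\geq\sigma_n)\,\forall\gamma.\,(\alpha\to\gamma)\to\gamma \;, \]
so that $\deg\sigma_n=n$.

\begin{prop}\label{Mn-typable}
$M_n$ is typable in $\MLF_n$.
\end{prop}

\begin{proof}
First, $V_m:\sigma_m$ by induction on $m$. The base case is clear. For the step, declare $\alpha\geq\sigma_m$, $\gamma\geq\bot$ and $h:\alpha\to\gamma$. Then (Hyp) gives $V_m:\alpha$, so $hV_m:\gamma$, and we abstract and generalize.

Next, two uses of (\ref{eq-inst}) show that
\begin{equation}\label{eq-raise}
\sigma_m\leq A \quad\text{implies}\quad \sigma_{m+1}\leq(A\to B)\to B \;.
\end{equation}
Put $A_0=B$ and $A_{m+1}=(A_m\to B)\to B$. By (\ref{eq-raise}) and induction, both $A_m$ and $A_m\to B$ are instances of $\sigma_m$. Hence $z:\sigma_m\vdash T_0(z):B$ for every $m$.

It follows by induction on $i$ that $z:\sigma_m\vdash T_i(z):B$ whenever $i\leq m$. Indeed, for $i\geq1$ we have $\lambda y.T_{i-1}(y):\sigma_{m-1}\to B$, while $z:(\sigma_{m-1}\to B)\to B$ by (\ref{eq-raise}). We may therefore type $M_n$ by declaring $c:\sigma_n$. No variable has received a type of degree above $n$.
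\end{proof}

\begin{prop}\label{E-typable}
$E$ is typable in $\MLF_1$.
\end{prop}

\begin{proof}
Under the declaration $\alpha\geq\sigma_0$ we have $I:\alpha$. Hence $C$ has the type
\[ \chi ~=~ \forall(\alpha\geq\sigma_0)\,\forall\gamma.\;\alpha\to(\alpha\to\gamma)\to\gamma \;. \]
Declare $c:\chi$ and $z:\sigma_0$. Then $zz$ has both the types $B$ and $B\to B$, so $G(z)$ is typable with $k:B\to B$. With the same type for $k$, the term $J(z)$ has type $(B\to B)\to(B\to B)$. This is an instance of $\sigma_0$, so by (\ref{eq-inst}) the term $c\,J(z)$ has some quantifier-free type $D$.

Thus $\lambda z.\,G(z)\seq c\,J(z)$ has type $\sigma_0\to D$. The remaining occurrence of $c$ is used at the instance $\sigma_0\to(\sigma_0\to D)\to D$ of $\chi$.
\end{proof}

In the original $\MLF$ \cite{LBR03}, a parameter that is used polymorphically must be annotated, and a polymorphic type $\sigma$ is placed under an arrow by means of a \emph{rigid} bound $\alpha=\sigma$. To read the derivations for $M_1$ and $E$ in that system, annotate $c$ with $\sigma_1$ and $\chi$ respectively, and annotate $y$ and $z$ with $\sigma_0$. In each derivation, every use of (\ref{eq-inst}) except one substitutes a quantifier-free type. The exception takes $\alpha$ to be $\sigma_0$ itself, and becomes the instance rule that turns the bound $\alpha\geq\sigma_0$ into $\alpha=\sigma_0$. Hence Corollary~\ref{main-cor} holds for the erasures of programs of the original system too.

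\section{Profiles of MLF types}\label{sec-profiles}

We now construct a model of the instance relation that sees only the left branch of a type. Informally, an element $(\ell,S)$ describes a branch with $\ell$ arrows, and $S$ lists the depths at which its leaf may be bound. An empty $S$ stands for a free leaf.

\begin{defi}
A \emph{profile} is a pair $(\ell,S)$, where $\ell\in\mathbb{N}$ and either $S=\emptyset$ or $\ell\in S\subseteq\{0,\ldots,\ell\}$. We call $\ell$ its \emph{length} and the elements of $S$ its \emph{marks}. The profile is \emph{flexible} if $0\in S$, and \emph{fixed} otherwise. We write $(\ell,S)\sqsubseteq(\ell',S')$ if the two profiles are equal, or if
\[ 0\in S \;, \qquad \ell\leq\ell' \;, \qquad S'\cap[0,\ell)\subseteq S \;. \]
\end{defi}

This is a partial order with least element $(0,\{0\})$, and fixed profiles are maximal in it. Every non-empty set of profiles has a meet. Indeed, suppose the set $\{(\ell_i,S_i)\}_i$ has at least two elements, so that all its lower bounds are flexible. Its meet is then
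\begin{equation}\label{eq-meet}
\Big(m,\;\{0,m\}\cup\bigcup_i\big(S_i\cap[0,m)\big)\Big) \;, \qquad\text{where } m=\min_i\ell_i \;.
\end{equation}
Write $S+k$ for $\{s+k\mid s\in S\}$, and let $\up(\ell,S)=(\ell+1,S+1)$. The map $\up$ is injective, and its values are fixed.

Given an assignment $e$ of profiles to type variables, we interpret types by
\[
\begin{array}{c}
\sem{\alpha}e=e(\alpha) \;, \qquad \sem{\bot}e=(0,\{0\}) \;, \qquad \sem{\sigma\to\tau}e=\up\sem{\sigma}e \;, \\[5pt]
\sem{\forall(\alpha\geq\sigma)\tau}e ~=~ \bigwedge\big\{\,\sem{\tau}e[\alpha\mapsto d] \;\big|\; d\sqsupseteq\sem{\sigma}e\,\big\} \;.
\end{array}
\]
Say that $e$ \emph{satisfies} $\Gamma$ if $\sem{\sigma}e\sqsubseteq e(\alpha)$ for every declaration $\alpha\geq\sigma$ in $\Gamma$.

\begin{lem}\label{sound-lem}
If $\Gamma\vdash\sigma\leq\tau$ and $e$ satisfies $\Gamma$, then $\sem{\sigma}e\sqsubseteq\sem{\tau}e$.
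\end{lem}

\begin{proof}
We use induction on the derivation. The rules (Bot) and (Hyp) are immediate, and (Intro) takes the meet of a constant family. For (Elim), choose $d=\sem{\sigma}e$ and use the usual identity $\sem{\tau[\sigma/\alpha]}e=\sem{\tau}e[\alpha\mapsto\sem{\sigma}e]$. The rule (Inside) shrinks the set over which a meet is taken. The rule (Under) increases each member of the family, by the induction hypothesis applied to $e[\alpha\mapsto d]$.
\end{proof}

The next step is to see how few marks a type of given degree can produce. For $k\in\mathbb{N}$ and $A\subseteq\{0,\ldots,k\}$, define a map on profiles by
\[
\Phi_{k,A}(\ell,S) ~=~
\begin{cases}
(\ell+k,\;(S+k)\cup A) & \text{if $(\ell,S)$ is flexible,} \\
(\ell+k,\;S+k) & \text{if $(\ell,S)$ is fixed.}
\end{cases}
\]
These maps send fixed profiles to fixed profiles, and $\up=\Phi_{1,\emptyset}$.

\begin{lem}\label{Phi-lem}\hfill
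\begin{enumerate}
\item $\Phi_{k,A}\circ\Phi_{k',A'}=\Phi_{k+k',A''}$ for some $A''$ with $|A''|\leq|A|+|A'|$.
\item $\bigwedge\{\Phi_{k,A}(d)\mid d\sqsupseteq b\}=\Phi_{k,A\cup\{0\}}(b)$ for every profile $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For flexible $d$, the profile $\Phi_{k',A'}(d)$ is flexible exactly when $k'=0$ or $0\in A'$. Take $A''=A\cup(A'+k)$ in that case, and $A''=A'+k$ otherwise. On fixed profiles, both sides simply shift by $k+k'$.

(ii) If $b$ is fixed, then $d=b$ is the only possibility and the two sides agree. Suppose $b=(\ell,S)$ is flexible. Then $d$ may be $b$ or any $(m,\emptyset)$ with $m\geq\ell$, so (\ref{eq-meet}) applies. The least length in the family is $\ell+k$. Every mark below $\ell+k$ of any $\Phi_{k,A}(d)$ lies in $(S+k)\cup A$, and every element of this set is a mark of $\Phi_{k,A}(b)$. The meet is therefore $(\ell+k,\;(S+k)\cup A\cup\{0\})$.
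\end{proof}

\begin{prop}\label{form-prop}
For each type $\sigma$, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There are $k$, $A$ and a free variable $\alpha$ of $\sigma$ such that $|A|\leq\deg\sigma$ and $\sem{\sigma}e=\Phi_{k,A}(e(\alpha))$ for all $e$.
\item $\sem{\sigma}e$ is independent of $e$ and has at most $\deg\sigma+2$ marks.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the type. A variable satisfies (a) and $\bot$ satisfies (b). Applying $\up$ preserves both alternatives, which handles arrow types.

Consider $\forall(\alpha\geq\rho)\tau$. If $\tau$ satisfies (b), or satisfies (a) with a variable other than $\alpha$, then the quantifier does not change the interpretation. Otherwise $\sem{\tau}e=\Phi_{k,A}(e(\alpha))$ with $|A|\leq\deg\tau$, and Lemma~\ref{Phi-lem}(ii) gives
\begin{equation}\label{eq-forall}
\sem{\forall(\alpha\geq\rho)\tau}e ~=~ \Phi_{k,A\cup\{0\}}(\sem{\rho}e) \;.
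\end{equation}
If $\rho=\bot$, this is the constant $(k,A\cup\{0,k\})$, and (b) holds. If $\rho\neq\bot$, the whole type has degree $\deg\rho+\deg\tau+1$. It then satisfies the same alternative as $\rho$, where for (a) we use Lemma~\ref{Phi-lem}(i).
\end{proof}

For the analysis of typings, one assignment per context will suffice. Define $e_\Gamma$ by working through $\Gamma$ from left to right. On reaching $\alpha\geq\sigma$, compute $b=(\ell,S)=\sem{\sigma}e_\Gamma$ from the values already chosen, and put
\[ e_\Gamma(\alpha)=b \ \text{ if $b$ is fixed}, \qquad\quad e_\Gamma(\alpha)=(\ell,\emptyset) \ \text{ if $b$ is flexible}. \]
Then $e_\Gamma$ satisfies $\Gamma$, and all its values are fixed. The \emph{profile of $\sigma$ in $\Gamma$} is $\pr_\Gamma(\sigma)=\sem{\sigma}e_\Gamma$. This is unchanged when $\Gamma$ is extended, so we usually omit the subscript.

\begin{cor}\label{count-cor}
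If $\pr(\sigma)$ is flexible, then it has at most $\deg\sigma+2$ marks.
\end{cor}

\begin{proof}
Alternative (a) of Proposition~\ref{form-prop} would make $\pr(\sigma)$ fixed.
\end{proof}

\begin{lem}\label{typing-lem}\hfill
\begin{enumerate}
\item If $\Gamma\vdash x:\tau$ and $(x:\sigma)\in\Gamma$, then $\pr(\sigma)\sqsubseteq\pr(\tau)$.
\item Suppose a derivation of $\Gamma\vdash\lambda x.M:\tau$ declares $x$ with a type whose profile is $d$. Then $\pr(\tau)$ is at least as long as $\up d$. If $d$ has a mark, then $\pr(\tau)=\up d$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case the derivation consists of the rule for the term constructor, followed by uses of (Gen) and (Inst). We use induction on the number of these.

(i) We show that $\sem{\sigma}e\sqsubseteq\sem{\tau}e$ for every $e$ satisfying $\Gamma$. This is preserved by (Inst), by Lemma~\ref{sound-lem}. It is preserved by (Gen) because the generalized variable is not free in $\sigma$, so that $\sem{\sigma}e$ is a lower bound for the family whose meet is taken.

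(ii) Immediately after the abstraction rule, the profile is $\up d$. By Lemma~\ref{sound-lem}, (Inst) cannot shorten a profile or alter a fixed one. For (Gen), we compare $\pr_{\Gamma,\alpha\geq\rho}(\tau)$ with $\pr_\Gamma(\forall(\alpha\geq\rho)\tau)$. By Proposition~\ref{form-prop} and (\ref{eq-forall}), these coincide unless $\sem{\tau}e=\Phi_{k,A}(e(\alpha))$ and $\pr_\Gamma(\rho)$ is flexible, say of length $\ell$. In that case the first is $(\ell+k,\emptyset)$ and the second also has length $\ell+k$. Thus (Gen) preserves lengths and does not alter a profile that has a mark.
\end{proof}

\section{Strictness of the hierarchy}\label{sec-strict}

We now read off what the tests and the values require of a profile. Both arguments use the following consequence of Lemma~\ref{typing-lem}(i). If a derivation types an application $xN$, where $x$ is declared with type $\sigma$, then it gives $N$ a type $\rho$ such that
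\begin{equation}\label{eq-app}
\pr(\sigma)\sqsubseteq\up\pr(\rho) \;.
\end{equation}

\begin{lem}\label{test-lem}
Suppose $T_i(z)$ is typable in a context declaring $z:\sigma$, and let $\pr(\sigma)=(\ell,S)$. Then $S\neq\emptyset$, and either $\ell\leq2i$ or $2i\in S$. If $i=0$, then $\pr(\sigma)$ is flexible.
\end{lem}

\begin{proof}
For $i=0$, let $\rho$ be the type of the argument in $zz$. By Lemma~\ref{typing-lem}(i) and (\ref{eq-app}), $\pr(\sigma)$ lies below the two distinct profiles $\pr(\rho)$ and $\up\pr(\rho)$. It is therefore flexible, which gives all the claims.

For $T_{i+1}(z)=z(\lambda y.T_i(y))$, let $d$ be the profile of the declared type of $y$. By the induction hypothesis $d$ has a mark, so by Lemma~\ref{typing-lem}(ii) the type of the argument has profile $\up d$. Hence
\[ (\ell,S) ~\sqsubseteq~ \up\up d ~=~ (\ell',S') \;, \]
where the induction hypothesis says that $S'\neq\emptyset$, and that $\ell'\leq2i+2$ or $2i+2\in S'$. If these two profiles are equal, we are done. Otherwise $0\in S$ and $\ell\leq\ell'$. If moreover $\ell>2i+2$, then $2i+2\in S'\cap[0,\ell)\subseteq S$.
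\end{proof}

\begin{lem}\label{value-lem}
If $\Gamma\vdash V_n:\tau$, then either $\pr(\tau)$ has length greater than $2n$, or it has a mark and its least mark is odd.
\end{lem}

\begin{proof}
For $n=0$, the length is positive by Lemma~\ref{typing-lem}(ii). For $V_{n+1}=\lambda h.hV_n$, let $d$ be the profile of the declared type of $h$. By (\ref{eq-app}) we have $d\sqsubseteq\up d'$, where $d'$ is the profile of a type of $V_n$.

If $d$ is flexible, then Lemma~\ref{typing-lem}(ii) gives $\pr(\tau)=\up d$, whose least mark is $1$. Otherwise $d=\up d'$, and we apply the induction hypothesis to $d'$. If $d'$ has length greater than $2n$, then $\pr(\tau)$ has length greater than $2n+2$. If $d'$ has an odd least mark, then $\pr(\tau)=\up\up d'$ has one too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}(i)]
By Proposition~\ref{Mn-typable}, it remains to show that any typing of $M_n$ declares $c$ with a type $\sigma$ of degree at least $n$. Write $\pr(\sigma)=(\ell,S)$. The derivation types each of $T_0(c),\ldots,T_n(c)$, so in particular $0\in S$ by Lemma~\ref{test-lem}.

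The outermost application in $M_n$ gives the abstraction a type $\tau\to\tau'$ and gives $V_n$ the type $\tau$. By Lemma~\ref{typing-lem}(ii) we have $\up\pr(\tau)=\up\pr(\sigma)$, whence $\pr(\tau)=(\ell,S)$. The least mark of this profile is $0$, so Lemma~\ref{value-lem} yields $\ell>2n$. Lemma~\ref{test-lem} now shows that
\[ \{0,2,\ldots,2n\}\cup\{\ell\} ~\subseteq~ S \;. \]
Thus $\pr(\sigma)$ has at least $n+2$ marks, and $\deg\sigma\geq n$ by Corollary~\ref{count-cor}.
\end{proof}

\section{Non-typability up to $\eta$-expansion}\label{sec-eta}

The term $M_1$ is typable in $\Feta$: one may declare $c:(\sigma_0\to\sigma_0)\to\sigma_0$, since this type is contained in $\sigma_0\to\sigma_0$. The depth of a binder is thus no longer a useful invariant. We shall work instead with the length of the left branch and the parity of that depth, and we first need a test that forces polymorphism at the root even in the presence of containment.

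Throughout this section, types are those of System~F and typings are in $\Feta$. We use some routine structural facts without comment. Derivations of containment and of typing are closed under type substitution, with no change of height. Declarations of unused variables may be added or removed. A declaration $x:\sigma$ may be replaced by $x:\sigma'$ whenever $\sigma'\preceq\sigma$.

\subsection{Inversion}

Call a type \emph{functional} if it has the form $\sigma=\forall\vec\alpha.(A\to B)$. A \emph{use} of such a type is a pair $(A',B')$ such that
\[ A'\preceq\forall\vec\gamma.A\theta \qquad\text{and}\qquad \forall\vec\gamma.B\theta\preceq B' \]
for some substitution $\theta$ for $\vec\alpha$ and some variables $\vec\gamma$ not free in $\sigma$. By renaming within $\theta$, we may always take $\vec\gamma$ fresh. Note that $A'\preceq A\theta$ here, and that uses have the following closure property:
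\begin{quote}
($*$) If $(A',B')$ is a use of $\sigma$, the variables $\vec\gamma$ are not free in $\sigma$, $A''\preceq\forall\vec\gamma.A'$ and $\forall\vec\gamma.B'\preceq B''$, then $(A'',B'')$ is a use of $\sigma$.
\end{quote}
The next two lemmas are versions of known inversion properties (compare \cite{Mit88,TU02}). We prove them in the form we need.

\begin{lem}\label{use-lem}
If $\sigma$ is functional and $\sigma\preceq\tau$, then $\tau$ is functional and every use of $\tau$ is a use of $\sigma$. In particular, if $\sigma\preceq A'\to B'$ then $(A',B')$ is a use of $\sigma$.
\end{lem}

\begin{proof}
We use induction on the height of the derivation. Reflexivity, transitivity and (triv) are immediate. For (sub), extend $\theta$ by $[\rho/\alpha]$. For (arrow) and (distr), $\tau$ has the form $A_1\to B_1$ and $(A_1,B_1)$ is a use of $\sigma$ by definition, so ($*$) applies.

For (congr), let $\sigma=\forall\alpha.\sigma_1$ and $\tau=\forall\alpha.\tau_1$ with $\sigma_1\preceq\tau_1$. By the induction hypothesis, $\tau_1$ has the form $\forall\vec\beta.(A_1\to B_1)$. Take a use of $\tau$ given by $\theta$ and fresh $\vec\gamma$, and let $\rho=\theta(\alpha)$. Then $(A_1\theta,B_1\theta)$ is a use of $\tau_1[\rho/\alpha]$. By the induction hypothesis it is a use of $\sigma_1[\rho/\alpha]$, and hence of $\sigma$ as in the case of (sub). We conclude by ($*$).
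\end{proof}

\begin{lem}\label{gen-lem}\hfill
\begin{enumerate}
\item If $\Gamma\vdash x:\tau$, then $\Gamma(x)\preceq\tau$.
\item If $\Gamma\vdash MN:\tau$, then $\Gamma\vdash M:A\to B$ and $\Gamma\vdash N:A$ for some $A,B$ such that $\forall\vec\varepsilon.B\preceq\tau$, where $\vec\varepsilon$ are not free in $\Gamma$.
\item If $\Gamma\vdash\lambda x.M:\tau$, then $\tau$ is functional, and $\Gamma,x:A'\vdash M:B'$ for every use $(A',B')$ of $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part is an induction on height. In (i) and (ii), generalization steps are absorbed using (triv) and (congr).

In (iii), the case of the abstraction rule is immediate, and subsumption is covered by Lemma~\ref{use-lem}. Suppose that $\tau=\forall\alpha\vec\beta.(A\to B)$ is obtained by generalizing $\alpha$, and take a use $(A',B')$ given by $\theta$ and fresh $\vec\gamma$. Substituting $\theta(\alpha)$ for $\alpha$ in the premise and applying the induction hypothesis, we get $\Gamma,x:A\theta\vdash M:B\theta$. Replace the type of $x$ by $\forall\vec\gamma.A\theta$ and generalize $\vec\gamma$. Then replace the type of $x$ by $A'$ and apply subsumption.
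\end{proof}

\subsection{Weights}

For an assignment $e$ of numbers in $[-1,1]$ to type variables, define
\[ r_e(\alpha)=e(\alpha) \;, \qquad r_e(A\to B)=-\tfrac12\,r_e(A) \;, \qquad
   r_e(\forall\alpha.\sigma)=\inf_{a\in[-1,1]}r_{e[\alpha\mapsto a]}(\sigma) \;. \]
Inspection of the five rules shows that
\[ \sigma\preceq\tau \quad\text{implies}\quad r_e(\sigma)\leq r_e(\tau) \;. \]
For (distr), this is the inequality $\inf(-f/2)\leq-(\inf f)/2$.

The value of $r_e(\sigma)$ is easily computed. Suppose the leftmost variable of $\sigma$ lies beneath $\ell$ arrows. If it is a free variable $\beta$, the value is $(-\frac12)^\ell e(\beta)$. If it is bound by a quantifier lying beneath $p$ arrows, the value is $-(-1)^p\,2^{-\ell}$.

Write $r$ for $r_e$ when $e$ is constantly $1$; thus $r(\sigma)$ is never zero. We also see that
\begin{equation}\label{eq-head}
\forall\vec\alpha.\beta \;\not\preceq\; A\to B \qquad\text{when $\beta$ is not among $\vec\alpha$} \;,
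\end{equation}
since $r$ takes the value $1$ on the left and at most $\frac12$ on the right.

If $M$ is typable in $\Gamma$, define its \emph{weight} in $\Gamma$ to be
\[ w(M) ~=~ \inf\,\{\,r(\tau)\mid\Gamma\vdash M:\tau\,\} \;. \]
If $\Gamma\vdash M:\tau$ and $e$ is $1$ on the free type variables of $\Gamma$, then $r_e(\tau)\geq w(M)$, since all other variables may be generalized.

\begin{lem}\label{weight-lem}
For terms typable in $\Gamma$, the following hold.
\begin{enumerate}
\item $w(x)=r(\Gamma(x))$.
\item If $MN$ is typable, then $w(M)\leq-w(N)/2$.
\item If $M$ has a subterm $kN$, where all free variables of $N$ are free in $\lambda k.M$, then $w(\lambda k.M)\geq w(N)/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Lemma~\ref{gen-lem}(i). For (ii), Lemma~\ref{gen-lem}(ii) gives
\[ w(M)\leq r(A\to B)=-r(A)/2\leq-w(N)/2 \;. \]
For (iii), let $\tau=\forall\vec\alpha.(A\to B)$ be a type of $\lambda k.M$, with $\vec\alpha$ fresh. By Lemma~\ref{gen-lem}, the term $kN$ is typable in $\Gamma,k:A$. So $A\preceq A'\to B'$ for some $A',B'$ with $\Gamma\vdash N:A'$. For every $e$ that is $1$ outside $\vec\alpha$, we therefore have
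\[ r_e(A\to B)=-r_e(A)/2\geq r_e(A')/4\geq w(N)/4 \;. \]
Hence $r(\tau)\geq w(N)/4$.
\end{proof}

\subsection{The term $E$ is not typable}

The purpose of $G(z)$ is explained by the next lemma.

\begin{lem}\label{force-lem}
Suppose that $\Gamma(z)=\rho=\forall\vec\delta.(A\to B)$, that $\Gamma\vdash I:\rho$, and that $G(z)$ is typable in $\Gamma$. Then the leftmost variable of $\rho$ is one of $\vec\delta$.
\end{lem}

\begin{proof}
Since $(A,B)$ is a use of $\rho$, Lemma~\ref{gen-lem} applied to $I$ gives $A\preceq B$. Suppose the leftmost variable is not among $\vec\delta$, and put $t=r(A)\neq0$. For every substitution $\theta$ for $\vec\delta$, and every $e$ that is $1$ on the free variables of $\rho$, we then have
\[ t ~=~ r_e(A\theta) ~\leq~ r_e(B\theta) \;. \]
So every use $(A',B')$ of $\rho$ satisfies $r_e(A')\leq t\leq r_e(B')$ for all such $e$. By Lemmas~\ref{use-lem} and~\ref{gen-lem}, it follows that
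\[ w(N)\leq t\leq w(zN) \qquad\text{whenever $zN$ is typable in $\Gamma$.} \]
Applying Lemma~\ref{weight-lem}(ii) to the first component of $G(z)$, we obtain
\[ t ~\leq~ w(zz) ~\leq~ -w(zz)/2 ~\leq~ -t/2 \;, \]
so $t\leq0$. Applying Lemma~\ref{weight-lem}(iii) to the second component, we obtain
\[ t/4 ~\leq~ w(zz)/4 ~\leq~ w(\lambda k.\,k(zz)) ~\leq~ t \;, \]
so $t\geq0$. This contradicts $t\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}(ii)]
By Proposition~\ref{E-typable}, we need only show that $E$ is not typable in $\Feta$. Suppose it is typable in $\Gamma$, and write
\[ P ~=~ \lambda z.\;G(z)\seq c\,J(z) \;. \]
We use Lemmas~\ref{use-lem} and~\ref{gen-lem} throughout. There is a type $\tau$ such that $\Gamma\vdash C:\tau$ and $c\,I\,P$ is typable in $\Gamma,c:\tau$. Inverting the two abstractions of $C$, we find that
\[ \tau ~=~ \forall\vec\alpha.\big(\iota\to\forall\vec\alpha'.(\kappa\to\mu)\big) \;, \]
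where $hj$ and $hI$ are typable in $\Gamma,j:\iota,h:\kappa$.

\smallskip
\emph{Step 1: $P$ has a type $\kappa\Theta$, for some substitution $\Theta$.}
In the context $\Gamma,c:\tau$ we have $cI:A\to B$ and $P:A$ for some $A,B$. Moreover, $\forall\vec\varepsilon.B_1\preceq A\to B$ for some use $(A_1,B_1)$ of $\tau$. Hence, for suitable $\theta$ and $\vec\varepsilon\,'$,
\[ \forall\vec\varepsilon\,\vec\varepsilon\,'.\big(\forall\vec\alpha'.(\kappa\to\mu)\big)\theta ~\preceq~ A\to B \;. \]
So $(A,B)$ is a use of the type on the left, and $A$ is contained in a substitution instance $\kappa\Theta$ of $\kappa$. Thus $\Gamma,c:\tau\vdash P:\kappa\Theta$.

\smallskip
\emph{Step 2: $\kappa$ and its domain are functional.}
Suppose $\kappa=\forall\vec\gamma.\beta$ for a variable $\beta$. Since $h$ is applied, (\ref{eq-head}) shows that $\beta$ is among $\vec\gamma$. But then $\kappa\Theta$ is not functional, although it is a type of the abstraction $P$. So
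\[ \kappa ~=~ \forall\vec\gamma.(\rho\to\nu) \;, \]
where we choose $\vec\gamma$ fresh for $\Theta$. The typings of $hI$ and $hj$ supply substitutions $\theta_1,\theta_2$ for $\vec\gamma$ such that
\begin{equation}\label{eq-flow}
\vdash I:\rho\theta_1 \qquad\text{and}\qquad \iota\preceq\rho\theta_2 \;.
\end{equation}
Now suppose $\rho=\forall\vec\delta.\beta$ for a variable $\beta$. Since $\rho\theta_1$ is functional, $\beta$ is among $\vec\gamma$, and so it remains a free variable in $\rho\Theta$. But $(\rho\Theta,\nu\Theta)$ is a use of $\kappa\Theta$, so the body of $P$ is typable with $z:\rho\Theta$. As $z$ is applied there, this contradicts (\ref{eq-head}). Hence $\rho$ is functional.

\smallskip
\emph{Step 3: $r$ is constant and negative on the substitution instances of $\rho$.}
Let $\rho^*=\rho\theta_1\Theta$. The pair $(\rho^*,\nu\theta_1\Theta)$ is a use of $\kappa\Theta$, so $G(z)$ and $c\,J(z)$ are typable in
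\[ \Gamma^* ~=~ \Gamma,\;c:\tau,\;z:\rho^* \;. \]
Also $I:\rho^*$, by (\ref{eq-flow}). By Lemma~\ref{force-lem}, the leftmost variable of $\rho^*$ is bound by one of its outermost quantifiers. The same is true of $\rho$, because $\rho$ is functional and substitution avoids capture. If this variable lies beneath $\ell$ arrows, then $r$ takes the value $-2^{-\ell}$ on every substitution instance of $\rho$.

\smallskip
\emph{Step 4: the contradiction.}
We compute weights in $\Gamma^*$. Step~3 gives $w(z)=-2^{-\ell}$, so by Lemma~\ref{weight-lem}(iii),
\[ w(J(z)) ~\geq~ -2^{-\ell-2} \;. \]
On the other hand, $c\,J(z)$ is typable, so $J(z)$ has a type $\iota\theta_3$ for some substitution $\theta_3$. By (\ref{eq-flow}) it also has the type $\rho\theta_2\theta_3$. Step~3 then gives $w(J(z))\leq-2^{-\ell}$, which contradicts the previous inequality.
\end{proof}

\section{Related and future work}\label{sec-related}

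\subsection{The expressiveness of MLF}

Le~Botlan and R\'emy \cite{LBR03} showed that $\MLF$ types every System~F term. In \cite{LBR09} they compare System~F with a \emph{shallow} variant of $\MLF$, in which $\lambda$-bound variables have System~F types. Our $\MLF_0$ imposes essentially this restriction, and Theorem~\ref{main-thm}(i) shows that it loses typable terms, as does any finite bound on the degree.

In the other direction, Leijen and L\"oh \cite{LL05} translate $\MLF$ into System~F by passing coercions as additional arguments. Manzonetto and Tranquilli \cite{MT10,MT12} use a translation of this kind to prove strong normalization, and Cretin and R\'emy \cite{CR12} study a calculus of coercions that includes both $\MLF$ and $\Feta$. Corollary~\ref{main-cor} shows that any translation into System~F must change some terms by more than $\eta$-expansion.

\subsection{Arguments on leftmost paths}

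The idea of proving untypability by following the leftmost path of a type, and in particular of using self-application to locate the binder of its leaf, is well established. It appears in the work of Giannini and Ronchi Della Rocca \cite{GR88}, Urzyczyn \cite{Urz97} and Wells \cite{Wel99}, and more recently in that of Geuvers and Verkoelen on System~U \cite{GV25}. Wells also constructs term contexts that constrain the types of variables, both for System~F \cite{Wel99} and for $\Feta$ \cite{Wel96}; these might give another route to Corollary~\ref{main-cor}. What profiles add to this method is the passage from a single binding position to a set of positions, together with the bound of Corollary~\ref{count-cor} on the size of that set.

\subsection{Further questions}

We have not determined whether every term typable in $\Feta$ is typable in $\MLF$, nor whether every term typable in $\MLF$ is typable in $\mathrm{F}_\omega$. It would also be interesting to know whether the hierarchy remains strict when each $\MLF_n$ is closed under $\eta$-reduction. The model of Section~\ref{sec-profiles} does not settle this, since $\up$ is not antitone and so does not validate the rule (arrow).

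\end{document}
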